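\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\hgt}{\operatorname{ht}}

\title{On context-free languages of quasigeodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Saranathan's conjecture that a finitely generated group is hyperbolic if and only if its languages of $(\lambda,\varepsilon)$-quasigeodesics, with $\lambda$ rational, are context-free. In any Cayley graph of a finitely generated non-hyperbolic group, these languages fail to be context-free for all large $\lambda$ and all $\varepsilon\geq 0$.
\end{abstract}

\section{Introduction}

This article concerns the language $Q(\lambda,\varepsilon)$ of the words that label $(\lambda,\varepsilon)$-quasigeodesics in a Cayley graph. In \cite{HR}, Holt and Rees prove that this language is regular when the group is hyperbolic and $\lambda$ is rational. In \cite{HNS}, Hughes, Nairne and Spriano prove the converse: if all these languages are regular, then the group is hyperbolic. In \cite{Sar}, Saranathan considers the weaker property, called QCF, that all these languages are context-free, and conjectures that it still characterises hyperbolic groups (Conjecture 1.3). The conjecture is verified there for several classes, including nilpotent groups and Baumslag--Solitar groups. That article also leaves open whether context-freeness for one generating set implies it for the others.

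We prove the conjecture for all finitely generated groups, which also answers the question on generating sets. Our result is somewhat stronger: if the group is not hyperbolic and $\lambda$ is large, then no context-free language lies between $Q(\lambda,0)$ and $Q(\lambda,\varepsilon)$.

The obstruction comes from quasigeodesics $xyz$ such that $xy$ and $yz$ are both almost as long as the quasigeodesic inequality allows, while the length of $y$ can be varied all along $y$. We first construct long bi-Lipschitz cycles with a geodesic side, called rings. Next, we introduce a condition $\Theta$ on pairs of overlapping cycles, and we prove that it gives the obstruction. We then split the non-hyperbolic groups into two classes, according to the projections on the sides of their rings, and we verify $\Theta$ for each class. The theorem is stated in Section 6.

\section{Definitions, notation and first propositions}

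Throughout, $G$ is a group, $S$ is a finite symmetric generating set, and $d$ is the word metric. A \emph{path} is a sequence of vertices of the Cayley graph in which consecutive terms are adjacent. It is \emph{simple} if its terms are distinct. A finite path spells a word over $S$. For a word $u$, we write $|u|$ for its length and $\|u\|$ for the distance from $1$ to the element that it represents. Subwords always consist of consecutive letters.

\begin{definition}
For real $\lambda\geq1$ and $\varepsilon\geq0$, the language $Q(\lambda,\varepsilon)$ consists of the words over $S$ all of whose subwords $u$ satisfy $|u|\leq\lambda(\|u\|+\varepsilon)$.
\end{definition}

We need only one property of context-free languages.

\begin{proposition}\label{exchange}
Let $L$ be a context-free language. To each triple $(x,y,z)$ with $xyz\in L$ and $x,z$ non-empty, one can attach a splitting $y=y_1y_2$ and a colour from a finite set depending only on $L$, with the following property. If $(x,y,z)$ and $(x',y',z')$ have the same colour, then $y_1'y_2z$ and $xy_1y_2'$ are subwords of words of $L$.
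\end{proposition}

\begin{proof}
Fix a grammar in Chomsky normal form and a derivation tree of $xyz$. Let $A\to A_1A_2$ be the rule applied at the lowest common ancestor of the last letter of $x$ and the first letter of $z$. Then $A_1$ yields a suffix of $x$ followed by a word $y_1$, and $A_2$ yields a word $y_2$ followed by a prefix of $z$, where $y=y_1y_2$. Take $(A_1,A_2)$ as the colour. Replacing the subtree at $A_1$ by that of the other triple gives a word of $L$ ending with $y_1'y_2z$. Doing this at $A_2$ instead gives a word of $L$ beginning with $xy_1y_2'$.
\end{proof}

The next proposition changes the length of a path without making it cross itself.

\begin{proposition}\label{routes}
For every integer $K\geq1$ there are integers $B\geq\Lambda\geq1$ with the following property. Let $(p_t)_{t\in I}$ be a path such that $|i-j|\leq Kd(p_i,p_j)$ for all $i,j\in I$, and such that each subpath of length two lies on a simple cycle. Then, for each interval $[i,i+\Lambda]\subset I$, there are two paths from $p_i$ to $p_{i+\Lambda}$, called routes, whose lengths are different and at most $B$. If $p$ is replaced by routes on any family of such intervals with disjoint interiors, the resulting path is simple.
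\end{proposition}

\begin{proof}
Up to translation there are finitely many paths of length two. Hence there is an integer $c$, depending only on $(G,S)$, such that each $p_{k-1}p_kp_{k+1}$ lies on a simple cycle $Z_k$ of length at most $c$. Put $a=K(2c+1)$ and $\Lambda=12a$. If $p_t\in Z_k$, then $|t-k|<a$. If $d(Z_k,Z_{k'})\leq1$, then $|k-k'|\leq a$.

Suppose $i=0$, and let $Z$ be the union of the $Z_k$ with $2a\leq k\leq10a$. This graph contains $p_t$ only for $a<t<11a$, and the graphs obtained from intervals with disjoint interiors are disjoint. Let $\alpha\leq2a$ and $\alpha'\geq10a$ be the least and the greatest $t$ with $p_t\in Z$. Consecutive cycles share an edge, so $Z$ is $2$-connected. It therefore contains two simple paths $P_1,P_2$ from $p_\alpha$ to $p_{\alpha'}$ that meet only at their ends.

Label each vertex of $Z$ by the index of one of these cycles containing it. Along $P_1$ or $P_2$, the label starts below $3a$, ends above $9a$, and changes by at most $a$ at each step. Thus both paths meet the connected graph $\bigcup_{5a\leq k\leq7a}Z_k$, which contains neither $p_\alpha$ nor $p_{\alpha'}$. Let $R$ be a shortest path from $P_1$ to $P_2$ in this graph. Its length is positive.

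Crossing $R$ in one direction or the other gives two more simple paths from $p_\alpha$ to $p_{\alpha'}$, of total length $|P_1|+|P_2|+2|R|$. So two of our four paths have different lengths. Extending them along $p$ to $p_0$ and $p_\Lambda$ gives the routes, with $B=(c+1)\Lambda$.
\end{proof}

\begin{definition}
Let $\gamma=(\gamma_t)$ be a finite geodesic path. The \emph{height} of a vertex $q$ over $\gamma$ is $\hgt(q)=d(q,\gamma)$. A \emph{foot} of $q$ is any index $t$ with $d(q,\gamma_t)=\hgt(q)$. For $0<\kappa\leq1$, a \emph{$\kappa$-jump of height $H\geq1$} is a pair $(q,q')$, possibly with $q=q'$, such that $\hgt(q)=H$, $d(q,q')\leq H/2$, and some feet $t$ of $q$ and $t'$ of $q'$ satisfy $|t-t'|\geq\kappa H$.
\end{definition}

\begin{proposition}\label{bypass}
Given such a jump, there is a path $\beta_0,\dots,\beta_\ell$ from $\gamma_t$ to $\gamma_{t'}$ such that $\ell\leq3H$ and, for all $u,u'$,
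$$|u-u'|\leq\frac{24}{\kappa}\,d(\beta_u,\beta_{u'}),\qquad \min(u,\ell-u)\leq\frac{24}{\kappa}\hgt(\beta_u).$$
\end{proposition}

\begin{proof}
Choose geodesics from $\gamma_t$ to $q$ (the first leg), from $q$ to $q'$ (the top), and from $q'$ to $\gamma_{t'}$ (the second leg). Their total length is at most $3H$. Give cost $1$ to their edges and cost $24/\kappa$ to all other edges, and let $\beta$ be a cheapest path from $\gamma_t$ to $\gamma_{t'}$. Then $\ell\leq3H$, and $\beta$ has at most $\kappa H/8$ expensive edges. Its subpaths are also cheapest, which gives the first inequality.

Let $z$ be the last vertex of $\beta$ on the first leg, and let $z'$ be the first vertex from $z$ onwards that lies on the second leg. We may suppose that $\beta$ follows the legs before $z$ and after $z'$, since this does not increase its cost. On these two parts, $\hgt(\beta_u)$ equals $u$ and $\ell-u$, respectively.

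Let $x$ be a vertex of the part from $z$ to $z'$. The only cheap edges of this part belong to the top. If the part meets the top, then $\hgt(x)\geq H/2-\kappa H/8$. If it does not, then its length is at most $\kappa H/8$, and
$$\kappa H\leq\hgt(z)+\hgt(z')+\kappa H/8\leq2\hgt(x)+\kappa H/4.$$
In both cases $\hgt(x)\geq\kappa H/4\geq\kappa\ell/12$, which gives the second inequality.
\end{proof}

\begin{proposition}\label{nojump}
Let $D\geq2$, and let $\omega_0,\dots,\omega_T$ be a path whose vertices have height at least $D$ over $\gamma$, with $\hgt(\omega_0)=D$. Suppose that no pair of its vertices is a $\kappa$-jump. Then any feet of $\omega_0$ and $\omega_T$ differ by at most $\kappa(4T+D)$, and
\begin{equation}\label{eq:nojump}
d(\omega_0,\omega_T)\leq2D+4\kappa T+\hgt(\omega_T).
\end{equation}
\end{proposition}

\begin{proof}
Start at $\omega_0$. From a vertex of height $H$, advance by $\lfloor H/2\rfloor\geq H/3$ steps, as long as this is possible. Each move changes the foot by less than $\kappa H$, so together they change it by at most $3\kappa T$. The last move, to $\omega_T$ and its prescribed foot, changes it by at most $\kappa(T+D)$. The triangle inequality now gives \eqref{eq:nojump}.
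\end{proof}

Once $\gamma$ and an integer $D$ are fixed, an \emph{excursion} is a path of length at least two whose ends have height $D$ and whose other vertices have height greater than $D$.

\section{Existence of long rings}

From now on $M=400$, and $|k|_n$ denotes the distance from $k$ to $n\mathbf Z$.

\begin{definition}
A \emph{ring} of length $n$ is an $n$-periodic path $(\gamma_t)_{t\in\mathbf Z}$ that satisfies $|i-j|_n\leq Md(\gamma_i,\gamma_j)$ for all $i,j$ and is geodesic on $|t|\leq n/M$. This geodesic is its \emph{side}, and $\gamma_0$ is its \emph{base}.
\end{definition}

We use the following theorem of Papasoglu \cite{Pap}. Regard the Cayley graph as a geodesic metric space. If there is a constant $R$ such that any two geodesics with the same ends lie in the $R$-neighbourhood of each other, then $G$ is hyperbolic.

\begin{proposition}\label{rings}
If $G$ is not hyperbolic, then there are arbitrarily long rings.
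\end{proposition}

\begin{proof}
Suppose that, for some integer $D\geq3$, there is no $\frac18$-jump of height at least $D$ over any geodesic path. Take two geodesics with the same ends and consider the paths formed by their vertices. The ends of the second path have height at most $2$ over the first. By \eqref{eq:nojump}, the length $T$ of any of its excursions satisfies $T\leq3D+T/2$. Hence all its vertices have height at most $4D$. By Papasoglu's theorem, $G$ is hyperbolic, a contradiction.

So there are $\frac18$-jumps of arbitrarily large height $H$. Take the path $\beta$ given by Proposition \ref{bypass}, and close it up with the segment of $\gamma$ between its ends. This segment has length $r\geq H/8$, and the closed path has length $n=\ell+r\leq25r$. We place the base at a middle vertex of the segment.

The required inequality holds for two vertices of $\beta$ and for two vertices of the segment. For $\beta_u$ and a vertex $q$ of the segment, the distance along the closed path is at most
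$$2\min(u,\ell-u)+d(\beta_u,q)\leq385\,d(\beta_u,q).$$
Thus the closed path is a ring when $H$ is large.
\end{proof}

\section{Groups satisfying condition $\Theta$}

\begin{definition}
Let $C\geq2M$ be an integer. A \emph{$C$-theta} consists of an $n$-periodic path $\gamma$ and a path $\beta_0,\dots,\beta_\ell$ from $\gamma_r$ to $\gamma_0$, where $0<r\leq\ell<n$, with the following properties.
\begin{itemize}
\item[($\Theta1$)] We have $|i-j|_n\leq Md(\gamma_i,\gamma_j)$ for all $i,j$, and $\gamma$ is geodesic on $|t|\leq n/(2M)$.
\item[($\Theta2$)] We have $\min(k,\ell-k)\leq Cd(\beta_u,\beta_{u+k})$ for $0\leq u\leq u+k\leq\ell$.
\item[($\Theta3$)] We have $\min(u,\ell-u)\leq Cd(\beta_u,\gamma_t)$ for all $u,t$.
\item[($\Theta4$)] If $u\leq\ell/C$, then $d(\beta_u,q)\geq d(\beta_u,\gamma_r)$ for $q=\beta_{u'}$ with $u'\geq\ell/2$, and for $q=\gamma_t$ with $0\leq t\leq r/2$.
\item[($\Theta5$)] If $u\leq\ell/C$ and $0\leq v\leq n/C$, then $d(\beta_u,\gamma_{-v})\geq d(\beta_u,\gamma_r)+v$.
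\end{itemize}
The pair $(G,S)$ satisfies \emph{condition $\Theta$} if, for some $C$, there is a sequence of $C$-thetas with $r\to\infty$ and $\ell/n\to0$.
\end{definition}

A theta is thus made of two simple cycles sharing the arc $\gamma[0,r]$. We obtain our quasigeodesics by going almost once around the small cycle and then almost once around the large one. The two turns overlap on the shared arc.

\begin{proposition}\label{tight}
Suppose that $(G,S)$ satisfies $\Theta$. There is $\lambda_0$ such that, for every $\lambda\geq\lambda_0$, there are constants $0<\delta<1$ and $E$ with the following property. For arbitrarily large $m$ there are words $a_1,b_1,\dots,a_m,b_m$ such that:
\begin{itemize}
\item[(i)] $a_k$ and $b_k$ represent the same element, and $|a_k|<|b_k|\leq E$;
\item[(ii)] if $y=c_1\cdots c_m$ with $c_k\in\{a_k,b_k\}$ and $|y|-|a_1\cdots a_m|\leq\delta m$, then there are non-empty words $x,z$ with
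$$xyz\in Q(\lambda,0),\qquad |xy|\geq\lambda\|xy\|-E,\qquad |yz|\geq\lambda\|yz\|-E.$$
\end{itemize}
\end{proposition}

\begin{proof}
Put $K=6MC^2$, take $\Lambda$ and $B$ from Proposition \ref{routes}, and set $\lambda_0=7B^2K$. Fix $\lambda\geq\lambda_0$ and a $C$-theta with $r$ and $n/\ell$ sufficiently large. Define
$$p_t=\beta_{t+\ell}\quad(-\ell\leq t\leq0),\qquad p_t=\gamma_t\quad(0\leq t\leq n),\qquad h=\lfloor\ell/(3C)\rfloor\geq\ell/(4C).$$
Then $p_{-\ell}=p_r$ and $p_0=p_n$. By ($\Theta1$)--($\Theta3$), the path $p$ is simple on $-\ell<t<n$, and each of its subpaths of length two lies on one of the two simple cycles.

Call a pair $i\leq j$ \emph{straight} if $j-i\leq Kd(p_i,p_j)$. We check that all pairs in $I=[-\ell+h,n/2]$ are straight. If $i\geq0$, this is ($\Theta1$). If $j\leq0$, then ($\Theta2$) gives $j-i\leq4C^2d(p_i,p_j)$. If $i<0<j$, then ($\Theta3$) gives $|i|\leq4C^2d(p_i,p_j)$, and ($\Theta1$) gives $j\leq M(d(p_i,p_j)+|i|)$.

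\medskip
\emph{Step 1: routings.} A \emph{window} is an interval $[k\Lambda,(k+1)\Lambda]\subset[-\ell+2h,n/3]$ that does not have $r$ in its interior. A \emph{node} is an integer of $[-\ell,n]$ that is not interior to a window. In particular, $0$ and $r$ are nodes. Proposition \ref{routes}, applied on $I$, gives each window a short and a long route.

A \emph{routing} is a path obtained from $p$ by choosing a route in every window. For nodes $i\leq j$, let $w(i,j)\leq B(j-i)$ be its length between $i$ and $j$, and put
$$\sigma(i,j)=\lambda\bigl(d(p_i,p_j)-3B\bigr)-w(i,j).$$
Call this pair \emph{bad} if $j-i>6BK$ and $\sigma(i,j)<0$. A straight pair is never bad. Indeed, if it has $j-i>6BK$, then $d(p_i,p_j)>6B$, and $\sigma(i,j)\geq(\lambda/2-BK)d(p_i,p_j)\geq0$.

Suppose that $-\ell<s<s'<n$ are nodes and that $[s,s']$ contains no bad pair. Then the routing spells a word of $Q(\lambda,0)$ between $s$ and $s'$. To see this, take two different positions on this part, and let $i\leq j$ be the last nodes at or before them. The positions are at most $w(i,j)+B$ steps apart, and their vertices are at distance at least $d(p_i,p_j)-2B$. If $j-i>6BK$, the required inequality follows from $\sigma(i,j)\geq0$. Otherwise the positions are at most $6B^2K+B\leq\lambda$ steps apart. Their vertices are then distinct, because the piece between them either lies over $I$ or is an unchanged piece of $p$.

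\medskip
\emph{Step 2: two crossing pairs.} In this step we use the \emph{initial routing}. It takes the long route in the windows contained in
$$U=[-\ell+2h,-\ell+3h]\quad\text{or}\quad V=[n/4,n/3],$$
and the short route elsewhere. The pairs $(-\ell,r)$ and $(0,n)$ are bad.

Let $s_0$ be the least node such that $[s_0,n/2]$ contains no bad pair. Then $-\ell<s_0\leq-\ell+h$, and there is a bad pair $(i,j)$ with $i=s_0-1$ and $j\leq n/2$. If $j\leq-\ell/2$, this pair would be straight by ($\Theta2$). If $j>2M\ell$, it would be straight because $d(p_i,p_j)\geq j/M-\ell\geq j/(2M)$. If $-\ell/2<j\leq r/2$, then $(i,r)$ is also bad by ($\Theta4$). So there is a node $s_2$ such that
$$(s_0-1,s_2)\text{ is bad},\qquad r/2\leq s_2\leq2M\ell.$$

Let $s_3$ be the greatest node such that $[-\ell+3h,s_3]$ contains no bad pair. Then $\lfloor n/2\rfloor\leq s_3<n$, and there is a bad pair $(i,j)$ with $i\geq-\ell+3h$ and $j=s_3+1$. Suppose that $i>0$, and put $v=n-j$. The pair is not straight, so $|j-i|_n=i+v$. Since $\sigma(i,j)<0$,
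$$i+v\leq Md(p_i,p_j)\leq M(3B+Bn/\lambda)\leq n/(2M).$$
By ($\Theta1$), $d(p_i,p_j)=i+v\geq d(p_0,p_j)$, so $(0,j)$ is also bad. Thus there is always a node $s_1$ such that
$$(s_1,s_3+1)\text{ is bad},\qquad-\ell+3h\leq s_1\leq0.$$

We claim that $[s_0,s_3]$ contains no bad pair. Only the pairs with $i<-\ell+3h$ and $j>n/2$ remain to be checked. Put $v=n-j$. If $v>n/C$, then $d(p_i,p_j)\geq v/M-\ell\geq n/(2MC)$, and the pair is straight. If $v\leq n/C$, then ($\Theta5$) and the inequality $w(i,j)\leq w(i,r)+w(0,j)$ give
$$\sigma(i,j)\geq\sigma(i,r)+\sigma(0,j)\geq0.$$

\medskip
\emph{Step 3: varying the overlap.} Let $m$ be the number of windows in $[s_1,s_2]$. Then
$$r/(2\Lambda)-3\leq m\leq3M\ell/\Lambda\leq12MCh/\Lambda,$$
so $m$ can be made arbitrarily large. Let $a_k$ and $b_k$ be the words spelt by the short and the long route of the $k$-th of these windows. The windows cover $[s_1,s_2]$, except for at most $\Lambda$ consecutive edges near $r$. We attach the letters of these edges to both words of an adjacent window. Then (i) holds for any $E\geq2B$.

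Put $\delta=1/(24MC)$, let $y$ be as in (ii), and set $\theta=|y|-|a_1\cdots a_m|\leq h/(2\Lambda)$. Change the routes in $[s_1,s_2]$ so that this part spells $y$. Each of $U$ and $V$ contains at least $h/(2\Lambda)$ windows. By switching these to their short routes one at a time, we shorten the part over $U$, and also the part over $V$, by an amount in $[\theta,\theta+B]$.

If $[i,j]$ contains all the windows of $U$, or all those of $V$, or none of those of $[s_1,s_2]$, then $w(i,j)$ has not increased. Every other pair of nodes lies in $[-\ell+2h,n/3]$ and is straight. Hence $[s_0,s_3]$ still contains no bad pair. Let $x$ and $z$ be the words now spelt over $[s_0,s_1]$ and $[s_2,s_3]$. They are non-empty, and $xyz\in Q(\lambda,0)$ by Step 1.

Finally, $w(s_0,s_2)$ and $w(s_1,s_3)$ have decreased by at most $B$. The pairs $(s_0-1,s_2)$ and $(s_1,s_3+1)$ were bad for the initial routing. This gives both inequalities in (ii), with $E=\lambda(3B+1)+B+1$.
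\end{proof}

\begin{proposition}\label{count}
Suppose that $(G,S)$ satisfies $\Theta$, and let $\lambda\geq\lambda_0$ and $\varepsilon\geq0$. Then no context-free language $L$ satisfies $Q(\lambda,0)\subset L\subset Q(\lambda,\varepsilon)$.
\end{proposition}

\begin{proof}
Suppose that $L$ is such a language, and apply Proposition \ref{tight} with $m$ large. The implied constants below do not depend on $m$. The \emph{excess} of a product $c_i\cdots c_j$ is its length minus $|a_i\cdots a_j|$.

For integers $0\leq u,v\leq\delta m/2$ we define a word $y^{u,v}=c_1\cdots c_m$. For $k=1,\dots,\lfloor m/2\rfloor$, take $c_k=b_k$ if the excess of $c_1\cdots c_{k-1}$ is less than $uk/m$, and $c_k=a_k$ otherwise. Since $u/m\leq1$, induction shows that the excess of $c_1\cdots c_k$ lies in $[uk/m,uk/m+E]$. Choose the remaining blocks in the same way from the right end, with $v$ in place of $u$.

The total excess is $(u+v)/2+O(1)\leq\delta m$. So Proposition \ref{tight} gives a triple $(x,y^{u,v},z)$, and Proposition \ref{exchange} gives it a colour and a splitting $y^{u,v}=y_1y_2$. Define the \emph{type} of $(u,v)$ to consist of this colour, the number $k$ of blocks contained entirely in $y_1$, and the element represented by $y_1$. That element is represented by $a_1\cdots a_k$ followed by at most $E$ letters. Hence there are $O(1)$ types for each $k$.

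Let $(u,v)$ and $(u',v')$ have the same type, with triples $(x,y,z)$ and $(x',y',z')$. The word $y_1'y_2z$ is a subword of a word of $Q(\lambda,\varepsilon)$, and it represents the same element as $yz$. Therefore
$$|y_1'y_2z|\leq\lambda\|yz\|+\lambda\varepsilon\leq|yz|+E+\lambda\varepsilon.$$
By symmetry, $|y_1|-|y_1'|=O(1)$. The same argument with $xy_1y_2'$ gives $|y_2|-|y_2'|=O(1)$.

Adding these two estimates gives $u+v=u'+v'+O(1)$. If $k\leq m/2$, the first estimate also gives $(u-u')k/m=O(1)$. If $k>m/2$, the second gives $(v-v')(m-k)/m=O(1)$. So each type is shared by $O\bigl(m/(1+\min(k,m-k))\bigr)$ pairs. Summing over all types, we obtain
$$\left(\frac{\delta m}{2}\right)^2=O\left(\sum_{k=0}^m\frac{m}{1+\min(k,m-k)}\right)=O(m\log m),$$
which is false for large $m$.
\end{proof}

\section{Two classes of non-hyperbolic groups}

In this section $\kappa=1/(16M^2)$. Heights, feet and jumps over a ring are taken with respect to its side.

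\begin{definition}
The rings of $(G,S)$ are \emph{contracting} if there is an integer $D\geq2$ such that no ring has a $\kappa$-jump $(q,q')$ of height at least $D$ with $q$ within distance $n/D$ of its base, where $n$ is the length of the ring.
\end{definition}

In both proofs below, $\gamma$ is a ring of length $n$, and $\beta$ is a path of length $o(n)$ that stays within distance $o(n)$ of the base. We shift the indices of $\gamma$ by $o(n)$, and possibly reverse them, without changing the base or the side. Property ($\Theta1$) then holds. The vertices of $\gamma$ outside the side are at distance at least $n/M^2$ from the base, so it is enough to check ($\Theta3$) on the side.

\begin{proposition}\label{caseA}
If the rings of $(G,S)$ are not contracting, then $(G,S)$ satisfies $\Theta$.
\end{proposition}

\begin{proof}
For each large $D$, take a ring $\gamma$ and a jump violating the definition. Its height $H$ satisfies $D\leq H\leq n/D$. Proposition \ref{bypass} gives a path $\beta$ of length $\ell\leq3H$ within distance $5n/D$ of the base. We choose the indices so that it runs from $\gamma_r$ to $\gamma_0$ with $r>0$. Then $\ell\geq r\geq\kappa H\geq\kappa\ell/3$. Thus $r\to\infty$ and $\ell/n\to0$ as $D\to\infty$.

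Take $C=100/\kappa$. Properties ($\Theta2$) and ($\Theta3$) follow from Proposition \ref{bypass}. Let $u\leq\ell/C$, and note that $d(\beta_u,\gamma_r)\leq u$. Every vertex $q$ in ($\Theta4$) satisfies $d(\gamma_r,q)\geq\kappa\ell/48\geq2u$, so $d(\beta_u,q)\geq u$. For ($\Theta5$), we have $d(\beta_u,\gamma_{-v})\geq r+v-u\geq u+v$.
\end{proof}

In the remaining case the shared arc may be very short compared with both cycles, so we need finer estimates.

\begin{proposition}\label{caseB}
If $G$ is not hyperbolic and the rings of $(G,S)$ are contracting, then $(G,S)$ satisfies $\Theta$.
\end{proposition}

\begin{proof}
Fix $D$ as in the definition. The implied constants depend only on $D$. Let $R$ be large. By Proposition \ref{rings} and local finiteness, there are rings $\eta$ and $\gamma$ based at $1$, of lengths $n'\geq MR$ and $n\geq Rn'$, such that $\eta_t=\gamma_t$ for $|t|\leq R$. Unless stated otherwise, heights and feet are taken over $\gamma$. All of $\eta$ lies within distance $n/D$ of $1$, so Proposition \ref{nojump} applies to its excursions.

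\medskip
\emph{Step 1: construction of $\beta$.} By \eqref{eq:nojump}, an excursion of $\eta$ of length $T$ satisfies
\begin{equation}\label{eq:exc}
\min(T,n'-T)\leq M(3D+4\kappa T).
\end{equation}
So either $T\leq6MD$ or $T>n'/2$. In the second case we call the excursion long.

Suppose that there is no long excursion. Then all vertices of $\eta$ have height $O(1)$. Choose feet $f(i)$ of $\eta_i$ periodically, so that $f(i+1)-f(i)=O(1)$. The function $f(i+\lfloor n'/2\rfloor)-f(i)$ has sum zero over a period and has bounded steps. It is therefore $O(1)$ for some $i$. This gives $d(\eta_i,\eta_{i+\lfloor n'/2\rfloor})=O(1)$, which is impossible for a long ring.

Thus there is exactly one long excursion in each period. Write it as $\eta[i_+,i_-+n']$, where $i_-<-R$ and $i_+>R$, and let $T$ be its length. By \eqref{eq:exc}, the remaining arc $A=\eta[i_-,i_+]$ has length
$$\rho=i_+-i_-=n'-T\leq n'/(2M).$$
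So $A$ lies in the side of $\eta$ and is geodesic. All its vertices have height $O(1)$.

Re-index $\gamma$ so that $0$ is a foot of $\eta_{i_-}$ and $r>0$ is a foot of $\eta_{i_+}$. Then $|r-\rho|\leq2D$. Let $\beta$ consist of a geodesic from $\gamma_r$ to $\eta_{i_+}$, the long excursion, and a geodesic from $\eta_{i_-}$ to $\gamma_0$. Its length is $\ell=T+2D\leq2n'$. Hence $r\to\infty$ and $\ell/n\to0$ as $R\to\infty$.

Let $q$ be a vertex of the long excursion at $e\leq T/2$ steps from one of its ends. Then \eqref{eq:nojump} gives $e/M\leq2D+4\kappa e+\hgt(q)$, so
\begin{equation}\label{eq:trans}
e\leq2M(\hgt(q)+2D).
\end{equation}
Since $A$ is geodesic, the feet of its vertices lie in $[-O(1),r+O(1)]$. They pass from $0$ to $r$ by steps of size $O(1)$. Together with \eqref{eq:trans}, this gives:
\begin{itemize}
\item[$(*)$] every vertex of $\gamma[0,r]$ is within $O(1)$ of $A$, and every vertex of $\eta$ of height $O(1)$ is within $O(1)$ of $\gamma[0,r]$.
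\end{itemize}

The ring inequality for $\eta$ and \eqref{eq:trans} give ($\Theta2$) and ($\Theta3$) up to an additive term $O(1)$. The two added geodesics are disjoint and have heights at most $D$, so $\beta$ is simple. Its interior has positive height and is disjoint from $\gamma$. The additive term can therefore be absorbed in $C$. Fix such a constant $C\geq20(M^2+D)$, independent of $R$.

Now let $u\leq\ell/C$, and put $s=\max(u-D,0)\leq2n'/C$ and $q=\eta_{i_++s}$. The vertex $q$ lies on the side of $\eta$. We have $d(\beta_u,q)\leq D$ and $d(\beta_u,\gamma_r)\leq s+D$. So it remains to prove
\begin{equation}\label{eq:goal}
d(q,q')\geq s+2D,\qquad d(q,\gamma_{-v})\geq s+2D+v,
\end{equation}
for the vertices $q'$ listed in ($\Theta4$) and for $0\leq v\leq n/C$.

\medskip
\emph{Step 2: the first inequality.} If $q'\in\gamma[0,r/2]$, then by $(*)$ it is within $O(1)$ of a vertex $\eta_j$ of $A$, and $i_+-j\geq r/2-O(1)$. Hence $d(q,q')\geq s+r/2-O(1)$, which suffices.

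If $q'$ lies on the second half of $\beta$, it is within $D$ of $\eta_j$ for some $j\in[i_--T/2,i_-]$. When $j\geq-n'/M$, we have $d(q,\eta_j)\geq s+\rho$. Otherwise $n'/M\leq i_++s-j\leq3n'/4$, so $d(q,\eta_j)\geq n'/M^2$. Both bounds exceed $s+3D$.

\medskip
\emph{Step 3: the second inequality.} If $s\leq r/4$, it follows from $d(q,\gamma_{-v})\geq r+v-s-D$. Suppose that $s>r/4$; in particular, $\hgt(q)>D$.

Let $g$ be a geodesic from $q$ to $\gamma_{-v}$. It stays within distance $v+O(n')\leq n/D$ of $1$. Let $q_2$ be its first vertex of height $D$, and let $t$ be a foot of $q_2$. Since $d(q,\gamma_0)\geq s+\rho-D$, we have
$$d(q,\gamma_{-v})\geq d(q,\gamma_t)+|t+v|-2D\geq s+\rho+v+t-|t|-3D.$$
It is therefore enough to show that $t\geq-r/4$. We may suppose that $t<0$.

Applying \eqref{eq:nojump} to $g$, read from $q_2$ back to $q$, gives $d(q,q_2)\leq2s+6D$. Also $d(1,q)\leq\rho+s\leq5s+2D$. So this part of $g$ lies within distance $9s\leq n'/D$ of $1$, and we can use Proposition \ref{nojump} over $\eta$ as well.

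Let $q_1$ be the last vertex of $g$, from $q$ up to $q_2$, whose height over $\eta$ is at most $D$. Let $j$ be a foot of $q_1$ over $\eta$. Put $a=d(q_1,q_2)$, and let $e$ be the distance from $j$ to the interval $[i_-,i_+]$. We claim that
\begin{align}
|t|&\leq4\kappa(a+e)+O(1),\label{eq:one}\\
e&\leq4\kappa a+2M|t|+O(1),\label{eq:two}\\
a&\leq e+r+|t|+O(1).\label{eq:three}
\end{align}

For \eqref{eq:one}, follow $g$ from $q_2$ back to $q_1$, then a geodesic to $\eta_j$, and then the side of $\eta$ for $e$ steps to $A$. Stop at the first vertex from $q_1$ onwards whose height over $\gamma$ is $D$, if there is one. This path has length at most $a+D+e$, and its heights are at least $D$. Its last vertex is within $D$ of a vertex of $\eta$ of height $O(1)$. By $(*)$, the feet of that last vertex are at least $-O(1)$. Proposition \ref{nojump} over $\gamma$ gives \eqref{eq:one}.

For \eqref{eq:two}, suppose first that $q_1=q_2$. Then $\hgt(\eta_j)\leq2D$, and $e=O(1)$ by \eqref{eq:trans}. Otherwise, Proposition \ref{nojump} over $\eta$ applies to $g$ between $q_1$ and $q_2$. Any foot $j'$ of $q_2$ over $\eta$ thus satisfies $|j-j'|\leq4\kappa a+O(1)$. Moreover,
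$$d(q_2,\eta_{j'})\leq d(q_2,\eta_{i_-})\leq|t|+2D,$$
so $\hgt(\eta_{j'})\leq|t|+3D$. By \eqref{eq:trans}, the index $j'$ is within $2M|t|+O(1)$ of $[i_-,i_+]$. This proves \eqref{eq:two}.

Inequality \eqref{eq:three} is the triangle inequality along $q_1,\eta_j,\eta_{i_-},\gamma_0,\gamma_t,q_2$.

Combining the three inequalities, we find
$$a+e\leq r+2e+|t|+O(1)\leq r+(16M+12)\kappa(a+e)+O(1).$$
As $(16M+12)\kappa<1/2$, this gives $a+e\leq2r+O(1)$. Then \eqref{eq:one} gives $|t|\leq8\kappa r+O(1)\leq r/4$, which completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Conclusion}

We can now state the result.

\begin{theorem}
Let $G$ be a group with a finite symmetric generating set $S$. Then:
\begin{itemize}
\item[--] either $G$ is hyperbolic, and $Q(\lambda,\varepsilon)$ is regular for all rational $\lambda\geq1$ and all $\varepsilon\geq0$;
\item[--] or $G$ is not hyperbolic, and there is $\lambda_0$ such that, for all real $\lambda\geq\lambda_0$ and all $\varepsilon\geq0$, no context-free language $L$ satisfies $Q(\lambda,0)\subset L\subset Q(\lambda,\varepsilon)$.
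\end{itemize}
In particular, $G$ is hyperbolic if and only if $Q(\lambda,\varepsilon)$ is context-free for all rational $\lambda\geq1$ and all $\varepsilon\geq0$, and this property does not depend on $S$.
\end{theorem}

\begin{proof}
The first case is the theorem of Holt and Rees \cite{HR}. In the second case, $(G,S)$ satisfies $\Theta$ by Proposition \ref{caseA} or Proposition \ref{caseB}, and Proposition \ref{count} applies.
\end{proof}

Our threshold $\lambda_0$ depends on $(G,S)$, and we make no claim about smaller values of $\lambda$.

\section{Acknowledgement}

Several steps adapt ideas from the literature. Proposition \ref{exchange} is a subtree exchange of the kind used in the interchange lemma of Ogden, Ross and Winklmann \cite{ORW}. The four paths in Proposition \ref{routes} form the Wheatstone bridge of the theory of series-parallel networks \cite{Duf}.

In \cite{HM}, Hume and Mackay show that non-hyperbolic graphs contain long bi-Lipschitz cycles, and such cycles are applied to languages of quasigeodesics in \cite{HNS}. Proposition \ref{rings} is a variant with a geodesic side.

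Our contracting rings satisfy a local form of the sublinear contraction studied by Arzhantseva, Cashen, Gruber and Hume \cite{ACGH}, and Proposition \ref{nojump} is the usual projection estimate in that setting. Step 3 of Proposition \ref{caseB} is an analogue of the fact that triangles with two Morse sides are thin; see Cordes \cite{Cor}.

\end{document}
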